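# Near-Hashing Thresholds for Concatenated Quantum Hamming Codes with Block-Dependent Logical Bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a linear-time message-passing decoder that works at every noise rate below the optimal threshold of a concatenated stabilizer code. We then bound that threshold for the concatenated $[[15,7,3]]$ Hamming code when each block at the lowest four levels has its own logical basis. The threshold is at least $10.4\%$ for bit-flip noise and $18.3\%$ for depolarizing noise. The best reported values, for a common basis, are the neural pseudo-thresholds $6.8\%$ and $12.3\%$, and the hashing bounds are $11.0\%$ and $18.9\%$. Changing bases at only two levels gives one CSS code that exceeds both reported values. All bounds are proved, and the block failure rate falls exponentially in $3^L$ at level $L$.

---

*Introduction.*—Concatenation builds a large quantum code by applying a small one repeatedly, and it underlies the first threshold theorems [1]. Component codes with several logical qubits reduce the overhead. Leading examples are concatenated Hamming codes [2] and many-hypercube codes [3].

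How much noise these codes tolerate is not known. Exact message passing is optimal [4], but its messages grow exponentially with the number of logical qubits. For the concatenated $[[15,7,3]]$ code under bit flips, local hard decisions reach $1.56\%$ and bidirectional decoding reaches $4.35\%$ [5]. List decoding also improves on local decisions [6]. The highest values we know are due to Wu, Zhang, Wu, and Huang [7], whose neural decoder has pseudo-thresholds of $6.8\%$ for bit flips and $12.3\%$ for depolarizing noise. These are simulated crossings of levels 2 and 3, and Ref. [7] asks whether the gap to the hashing bounds [8] is fundamental.

Existing theory does not decide this. A leading-order replica argument predicts the hashing value for zero-rate CSS codes with $X$–$Z$ symmetry [9], but it is not a proof. The sharp comparison with erasures for classical linear codes [10] turns an erasure threshold of $1/2$ into only $6.70\%$ bit flips.

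In this work, we prove two results. First, a two-stage decoder with fixed latency matches or exceeds the threshold of every other decoder on all three code families of Ref. [7]. Second, most of the gap to the hashing bounds closes once the blocks at a few low levels use different logical bases. This changes the stabilizer group. It keeps the component code, length, rate, and distance guarantee, and it leaves the construction at all higher levels untouched.

Independently randomized inner encodings go back to Thommesen, with a quantum version by Ouyang [11]. A small inner code followed by a long random outer code was analyzed in Ref. [12], and we use Gallager's fractional moments [13]. Our outer code is neither random nor of positive relative distance: it is the ordinary tower of distance-3 Hamming blocks. The new ingredient is a dimension-free norm inequality that controls this tower at every level.

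*Concatenation with logical frames.*—Let $H$ be the $4\times15$ matrix whose columns are the nonzero vectors of $\mathbb F_2^4$. Put $C=\ker H$ and $S=C^\perp\subset C$. The rows of a $7\times15$ matrix $\Lambda$ are the supports of the logical operators, taken equal for $X$ and $Z$. Then $C\cap\ker\Lambda=S$.

Errors are independent across qubits and syndromes are ideal. We write $\nu=1$ for bit flips of probability $p$, and $\nu=2$ for depolarizing noise, where $X$, $Y$, and $Z$ each have probability $p/3$. An *$\ell$-block* has $15^\ell$ physical and $7^\ell$ logical qubits. Its *label* records how the error commutes with its logical operators. The label lies in
$$V_\ell=\mathbb F_2^{N_\ell},\qquad N_\ell=\nu7^\ell,\qquad q_\ell=|V_\ell| .$$

An $(\ell+1)$-block combines fifteen $\ell$-blocks with labels $u_1,\dots,u_{15}$. Its new syndrome and label are
$$\sigma=Hx\in V_\ell^4,\qquad u=\Lambda x\in V_\ell^7=V_{\ell+1},\qquad x=(g_1u_1,\dots,g_{15}u_{15}). \tag{1}$$
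The invertible matrix $g_j$ is the *frame* of child $j$. It specifies the basis in which that child presents its logical qubits.

A *Clifford frame* is any symplectic matrix. A *CSS frame* acts as $g$ on $X$ labels and as $(g^{-1})^{\mathsf T}$ on $Z$ labels, so the code stays CSS and CNOT stays transversal. The frames have *depth $m$* if only blocks of levels $1,\dots,m$ have nontrivial ones. The code of Ref. [7] has depth zero.

A nontrivial logical operator has nonzero labels on at least three children. Every choice of frames therefore gives a $[[15^L,7^L,\ge3^L]]$ code. Its block failure rate $P_L$ is the probability that the decoder returns the wrong top-level label.

*Two-stage message passing.*—The decoder applies to any $[[n,k,d]]$ stabilizer component code. It combines exact decoding [4] with a min-sum form of single-qubit message passing [3].

Fix a cut level $\ell$. In the first stage, a lookup table returns the most likely label of each $\ell$-block. Each logical qubit of the block assigns cost $0$ to its estimated Pauli value and cost $1$ to the other three.

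In the second stage, each component block above the cut gives its $i$th logical qubit the costs
$$K'_i(v)=\min\Big\{\sum_{j=1}^nK_j(x_j):\ x\text{ has the observed syndrome and label }v\text{ on qubit }i\Big\}. \tag{2}$$
Each top-level qubit outputs a value of least cost.

**Theorem 1.** *Let $d\ge2$. Suppose that optimal decoding of an $\ell$-block fails with probability at most $4^{-2n-2}$, and that blocks of level $\ell$ and above have trivial frames. Then for all $L\ge\ell$,*
$$P_L\le k^L\,2^{-d^{L-\ell}} .$$
*The decoder uses $O(n^L)$ bit operations in $L-\ell+1$ rounds, for every syndrome.*

If any decoder has $P_L\to0$ at a given noise rate, the hypothesis holds for some $\ell$. Linear time and bounded latency thus cost nothing in threshold. This includes the unmodified codes of Ref. [7].

*Threshold bounds.*—Our main result makes the threshold explicit.

**Theorem 2.** *For each bold entry $p_0$ of Table I, there are a cut level $\ell$ and fixed frames of the stated type and depth such that the two-stage decoder satisfies*
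$$P_L\le7^L\,2^{-3^{L-\ell}}\qquad\text{for all }p\le p_0\text{ and }L\ge\ell .$$
*In each CSS row, the same code attains both entries.*

**Table I.** Noise rates tolerated by concatenated $[[15,7,3]]$ codes. Bold entries are lower bounds on asymptotic thresholds.

| Decoder | Frames | Bit flip | Depolarizing |
|---|---|---|---|
| Bidirectional, simulated [5,7] | none | 4.4% | 6.5% |
| Neural, simulated [7] | none | 6.8% | 12.3% |
| Two-stage | CSS, depth 2 | **8.5%** | **12.75%** |
| Two-stage | CSS, depth 4 | **10.4%** | **15.6%** |
| Two-stage | Clifford, depth 2 | – | **16.0%** |
| Two-stage | Clifford, depth 4 | – | **18.3%** |
| Hashing bound | | 11.0% | 18.9% |

The proof, given in the Supplemental Material, follows one number $b$ per block. It bounds the total likelihood of all labels relative to the true one, divided by $\sqrt{q_\ell}$. Across a level with random frames, $b$ is multiplicative up to a small correction. The scale $\sqrt{q_\ell}$ corresponds to an entropy of half the label length, which is the hashing condition. Above the frames, self-duality of the Hamming construction singles out the same scale, and the norm inequality completes the argument.

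There is also a gain at the size simulated in Ref. [7]. At $L=3$ and bit-flip rate $3.5\%$, the neural decoder fails with probability $1.6\times10^{-5}$. Suitable CSS frames with optimal decoding give $P_3<2\times10^{-11}$ (Sec. S5).

*Conclusion.*—A change of logical bases at four levels brings concatenated Hamming codes within about $0.6$ percentage points of the hashing bounds, with linear-time decoding. Most of the gap observed in Ref. [7] is therefore imposed neither by the component code nor by concatenation.

The results have three limits. For trivial frames we prove that the decoder attains the optimal threshold, but not that this threshold exceeds $6.8\%$ or $12.3\%$. The frames come from an averaging argument, and the lookup table, although independent of $L$, is far too large to build. Finally, we do not treat circuit-level noise, where frames would add Clifford gates and raise stabilizer weights by a bounded factor. A natural next step is to replace the lookup table by a learned or list-based decoder for frames of depth two.

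---

# Supplemental Material

Logarithms are to base two. We repeatedly use $(\sum_iz_i)^a\le\sum_iz_i^a$ for $z_i\ge0$ and $0<a\le1$.

## S1. Analysis of the Two-Stage Decoder

*Proof of Theorem 1.* For a logical qubit with true label $v$ and costs $K$, put $D(y)=K(v+y)-K(v)$. Let $z=4^{-n-1}$. Let $\zeta_h$ be the largest value of $\mathbb E\,z^{D(y)}$ over level-$h$ qubits and $y\ne0$.

At the cut, $D(y)=1$ when the lookup is correct, and $D(y)\ge-1$ always. The lookup errs with probability at most $z^2$, so $\zeta_\ell\le2z$.

The true inputs are admissible in Eq. (2) for the true output. Hence
$$D'_i(y)\ge\min_c\sum_jD_j(c_j),$$
where $c$ ranges over Pauli operators with zero syndrome and label $y$ on qubit $i$. There are at most $4^n$ such operators, each of weight at least $d$. The $D_j$ are independent because they depend on disjoint physical qubits, and $D_j(0)=0$. Thus $\zeta_{h+1}\le4^n\zeta_h^d$ whenever $\zeta_h\le1$.

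Since $d\ge2$, this gives $4^n\zeta_{h+1}\le(4^n\zeta_h)^d$, and so $4^n\zeta_L\le2^{-d^{L-\ell}}$. An output can be wrong only if $D(y)\le0$ for some $y\ne0$. Therefore $P_L\le3k^L\zeta_L$, which implies the stated bound.

Level $h$ has $n^{L-h}k^{h-1}$ component blocks. Each performs a constant number of additions and comparisons of $O(h)$-bit integers. Since $k<n$, the total work is $O(n^L)$. ∎

## S2. Levels with Random Frames

### A. Likelihood ratios

Choose the frames of all blocks of levels $1,\dots,m$ independently and uniformly. Use CSS frames for $\nu=1$ and Clifford frames for $\nu=2$. In both cases the group acts transitively on nonzero labels.

Fix $0<\rho\le1$ and put $\lambda=1/(1+\rho)$. For a block with complete syndrome $\Sigma$ and true label $u$, define
$$R(y)=\frac{\Pr(\Sigma,u+y)}{\Pr(\Sigma,u)} .$$
Let $f(y)$ be the average of $R(y)^\lambda$ over the frames of the block's descendants, at fixed physical error. Then $f(0)=1$. Let $t$ be the mean of $f$ over nonzero labels.

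From now on $\mathbb E$ averages over the physical error. Optimal decoding can fail only if $R(y)\ge1$ for some $y\neq0$. Its failure rate, averaged over frames, therefore obeys
$$\bar P_L\le\mathbb E\min\Big\{1,\sum_{y\ne0}f(y)\Big\}\le\mathbb E\Big(\sum_{y\ne0}f(y)\Big)^\rho. \tag{S1}$$

Consider a parent whose children have label space $V$, with $q=|V|$. By Eq. (1), the inputs with the same syndrome and label $u+y$ are $x+c$, where $c\in C\otimes V$ and $\Lambda c=y$. Keeping only $c=0$ in the denominator of $R$ gives
$$R(y)\le\sum_{c\in C\otimes V,\ \Lambda c=y}\ \prod_jR_j(g_j^{-1}c_j).$$
Raise this to the power $\lambda$ and average over the independent frames:
$$f(y)\le\sum_{c\in C\otimes V,\ \Lambda c=y}\ \prod_j\hat f_j(c_j). \tag{S2}$$
For trivial frames, $\hat f_j=f_j$. For random frames, $\hat f_j$ equals $1$ at zero and $t_j$ elsewhere, so $\hat f_j\le\mathbf 1_{\{0\}}+t_j$.

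For $T\subseteq\{1,\dots,15\}$, let $C_T$ and $S_T$ be the subcodes supported in $T$. Let $\operatorname{rk}T$ be the rank of the corresponding columns of $H$. Then
$$\dim C_T=|T|-\operatorname{rk}T,\qquad \dim S_T=4-\operatorname{rk}T^c. \tag{S3}$$
For random frames, expanding the product in Eq. (S2) gives
$$f\le W:=\sum_T\Big(\prod_{j\in T}t_j\Big)W_T,\qquad W_T(y)=\#\{c\in C_T\otimes V:\Lambda c=y\}. \tag{S4}$$
The function $W_T$ equals $q^{\dim S_T}$ on a subspace of size $q^{\dim C_T-\dim S_T}$ and vanishes elsewhere.

### B. A scalar recursion

Let $P$ be the noise distribution on a 1-block, and let $\tilde P\propto P^\lambda$ be normalized. This is the same noise model at another rate $\tilde p$. We also write $\tilde P(\sigma)$ for the probability of a syndrome.

A *flat* is the set of columns of $H$ lying in a subspace of $\mathbb F_2^4$. The flats are the empty set, 15 points, 35 lines of three points, 15 planes of seven points, and the full set.

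For a 1-block with error $e$, and then for each parent of $\ell$-blocks, define
$$F=\kappa\,\frac{\tilde P(He)}{\tilde P(e)},\quad \kappa=\frac{q_1}{q_1-1};\qquad\quad F'=\sum_{\text{flats }\Phi}q_\ell^{-\operatorname{rk}\Phi}\prod_{j\in\Phi}F_j. \tag{S5}$$

**Lemma 1.** *Every $\ell$-block with $1\le\ell\le m$ satisfies $1+q_\ell t\le F$.*

*Proof.* At level 1, Eq. (S2) gives
$$\sum_yf(y)\le\sum_{e':\,He'=He}\big(P(e')/P(e)\big)^\lambda=\tilde P(He)/\tilde P(e).$$
Also $1+q_1t\le\kappa\sum_yf(y)$, which proves this case.

For the induction step, the term $T=\emptyset$ in Eq. (S4) is $\mathbf 1_{\{0\}}$, and every other term is largest at zero. Hence $t\le W(0)-1$. It follows that
$$1+q_{\ell+1}t=1+t+\sum_{y\ne0}f(y)\le\sum_yW(y)=\sum_Tq_\ell^{-\operatorname{rk}T}\prod_{j\in T}(q_\ell t_j).$$
The sets $T$ that span a flat $\Phi$ contribute at most $q_\ell^{-\operatorname{rk}\Phi}\prod_{j\in\Phi}(1+q_\ell t_j)$. The induction hypothesis bounds the total by $F'$. ∎

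Put $b=F/\sqrt{q_\ell}$, and write $b^{(\ell)}$ for this variable at level $\ell$. Since $q_{\ell+1}=q_\ell^7$ and $15/2-4=7/2$, Eq. (S5) becomes
$$b'=(1+\Delta)\prod_{j=1}^{15}b_j,\qquad \Delta=\sum_{\Phi\text{ not full}}q_\ell^{4-\operatorname{rk}\Phi}\prod_{j\notin\Phi}F_j^{-1}. \tag{S6}$$
For $r=1,\dots,4$, there are $n_r$ flats of rank $4-r$, each omitting $w_r$ points:
$$(n_r)=(15,35,15,1),\qquad (w_r)=(8,12,14,15).$$

## S3. Levels without Frames

### A. A dimension-free norm inequality

The following bound is of Brascamp–Lieb type. All norms use counting measure.

**Lemma 2.** *Let $V$ be a finite binary vector space, and let $h_1,\dots,h_{15}$ be functions on $V$. Put*
$$G(y)=\sum_{c\in C\otimes V,\ \Lambda c=y}\ \prod_jh_j(c_j).$$
*For $1/2\le s\le1$ and $s'=(4+7s)/15$,*
$$\|G\|_{1/s}\le\prod_j\|h_j\|_{1/s'} .$$

*Proof.* By taking moduli, we may assume $h_j\ge0$.

First let $s=1/2$, and consider the code $\mathcal D=\{(c,c')\in C\times C:c+c'\in S\}$. It has length 30 and dimension $11+4=15$. For $c,e\in C$ and $v,w\in S$,
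$$(c,c+v)\cdot(e,e+w)=c\cdot w+v\cdot e+v\cdot w=0 .$$
Thus $\mathcal D$ is self-dual.

An information set is a set of coordinates onto which a code projects bijectively. Its complement is an information set of the dual code. The coordinates of $\mathcal D$ therefore split into two information sets. Now
$$\|G\|_2^2=\sum_{(c,c')\in\mathcal D\otimes V}\ \prod_jh_j(c_j)h_j(c'_j).$$
Divide the thirty factors between the two information sets and apply Cauchy–Schwarz. Each resulting sum runs freely over $V^{15}$ and factorizes. This gives $\|G\|_2^2\le\prod_j\|h_j\|_2^2$.

Next let $s=1$. For any information set $I$ of $C$,
$$\|G\|_1\le\prod_{j\in I}\|h_j\|_1\prod_{j\notin I}\|h_j\|_\infty .$$
The multilinear Riesz–Thorin theorem [14] states that the tuples of reciprocal exponents at which a multilinear map between $\ell^p$ spaces has norm at most one form a convex set. The automorphism group $\mathrm{GL}(4,2)$ of $C$ is transitive on coordinates. Averaging over the images of $I$ gives $\|G\|_1\le\prod_j\|h_j\|_{15/11}$.

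Interpolating between $s=1/2$ and $s=1$ proves the lemma. ∎

### B. A finite-level criterion

**Lemma 3.** *If $\rho N_m\ge9.8$ and $A:=\mathbb E(b^{(m)})^\rho\le3/4$, then $\bar P_L\to0$ as $L\to\infty$.*

*Proof.* Let $f^\times$ be $f$ with its value at zero replaced by zero.

*Step 1: the last frames.* Apply Eq. (S4) to an $(m+1)$-block. Only linearly dependent sets $T$ contribute to $f^\times$. Lemma 1 gives $t_j\sqrt{q_m}\le b_j$. With Eq. (S3), this yields
$$\|f^\times\|_2\le\sum_{T\text{ dependent}}q_m^{-\iota(T)/2}\prod_{j\in T}b_j,\qquad \iota(T)=\operatorname{rk}T+\operatorname{rk}T^c-4 .$$
The eight points outside a plane span $\mathbb F_2^4$. So one of $T,T^c$ has rank 4, and $\iota(T)$ is the smaller rank.

Put $\eta=q_m^{-\rho/2}<0.034$. Sum in turn over $\operatorname{rk}T=2,3$, over the case where both ranks are 4, and over $\operatorname{rk}T^c=3,2,1,0$:
$$\begin{aligned}\mathbb E\|f^\times\|_2^\rho\le{}&35\eta^2A^3+15\eta^3(1+A)^7+\eta^4(1+A)^{15}+15\eta^3A^8(1+A)^7\\&+35\eta^2A^{12}(1+3A)+15\eta A^{14}+A^{15}<0.083 .\end{aligned} \tag{S7}$$

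*Step 2: the ordinary tower.* Fix $L$. For $m<\ell\le L$, set
$$s_\ell=\tfrac12+\tfrac12(7/15)^{L-\ell},\qquad B_\ell=\mathbb E\|f^\times\|_{1/s_\ell}^\rho ,$$
where $f$ belongs to an $\ell$-block. Then $s_L=1$ and $s_\ell=(4+7s_{\ell+1})/15$.

At level $m+1$ we have $\|f^\times\|_{1/s}\le q_{m+1}^{s-1/2}\|f^\times\|_2$. Since $s_{m+1}\to1/2$, Eq. (S7) gives $B_{m+1}\le0.1$ for all large $L$.

Split Eq. (S2) according to the exact support $T$ of $c$. Apply Lemma 2 with $h_j=f_j^\times$ on $T$ and $h_j=\mathbf 1_{\{0\}}$ elsewhere. A nonempty support is a union of supports of words of $C$. None has size below three, 35 have size three, and 105 have size four. Independence of the children gives
$$B_{\ell+1}\le35B_\ell^3+105B_\ell^4+\sum_{i=5}^{15}\binom{15}{i}B_\ell^i\le0.82\,B_\ell\qquad\text{when }B_\ell\le0.1 .$$
By Eq. (S1), $\bar P_L\le B_L\le0.1\,(0.82)^{L-m-1}$ for all large $L$. ∎

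## S4. Verifying the Criterion

Define $a_\ell=\rho^{-1}\log\mathbb E(b^{(\ell)})^\rho$. Since $\log(3/4)>-0.42$, it suffices to show $\rho a_m\le-0.42$.

Let $\mathbb E^*$ denote expectation when each child is independently reweighted by $b^\rho/\mathbb Eb^\rho$. Equation (S6) gives
$$a_{\ell+1}=15a_\ell+\delta_\ell,\qquad \delta_\ell=\rho^{-1}\log\mathbb E^*(1+\Delta)^\rho. \tag{S8}$$
We bound every term by a finite sum for a single 15-qubit block.

### A. The first level

Let $Z=(1-p)^\lambda+(2^\nu-1)^{1-\lambda}p^\lambda$. Then $1-\tilde p=(1-p)^\lambda/Z$ and $P=(Z^{15}\tilde P)^{1+\rho}$. Substituting in Eq. (S5),
$$a_1=\log\kappa-\frac{7\nu}2+\frac{15(1+\rho)}\rho\log Z+\frac1\rho\log\sum_\sigma\tilde P(\sigma)^{1+\rho}. \tag{S9}$$
The reweighted law of a 1-block is proportional to $\tilde P(e)\tilde P(He)^\rho$.

Put $\theta=1-2^\nu\tilde p/(2^\nu-1)$. A stabilizer of weight $w$ has mean sign $\theta^w$, so Fourier inversion gives the syndrome probabilities. For $\nu=1$, the zero syndrome has probability $(1+15\theta^8)/16$, and each other syndrome has probability $(1-\theta^8)/16$.

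For $\nu=2$, a syndrome is a $4\times2$ matrix. There are $1$, $45$, and $210$ matrices of ranks $0$, $1$, and $2$. Their individual probabilities are
$$\frac{1+45\theta^8+210\theta^{12}}{256},\qquad\frac{1+13\theta^8-14\theta^{12}}{256},\qquad\frac{1-3\theta^8+2\theta^{12}}{256}.$$

We also need the negative moments
$$2^{\gamma(\tau)}:=\mathbb E^*(b^{(1)})^{-\tau}=\Big(\frac{\sqrt{q_1}}\kappa\Big)^{\tau}\,\frac{\sum_e\tilde P(e)^{1+\tau}\tilde P(He)^{\rho-\tau}}{\sum_\sigma\tilde P(\sigma)^{1+\rho}}. \tag{S10}$$
The same syndrome formulas evaluate the numerator, because $\tilde P^{1+\tau}$ is proportional to the noise model at another rate.

### B. The first correction

Call a 1-block *quiet* if at most $\nu$ of its qubits have errors. Under the reweighted law, let $\alpha$ be the probability of being quiet. Let $\mu$ and $\mu'$ be the conditional means of $F^{-1}$ on quiet and nonquiet blocks.

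Every weight-one error has a syndrome of rank one. For $\nu=2$, so do 315 of the weight-two errors, while the other 630 have rank two. These counts determine $\alpha$ and $\mu$. Equation (S10) at $\tau=1$ then determines $\mu'$.

Given that exactly $J$ children are nonquiet, their positions are uniformly random. Hence
$$\mathbb E^*[\Delta\mid J]=\Delta_J:=\sum_{r=1}^4n_rq_1^r\binom{15}{w_r}^{-1}\sum_i\binom Ji\binom{15-J}{w_r-i}\mu^{w_r-i}(\mu')^i .$$
Conditional Jensen gives
$$\delta_1\le\frac1\rho\log\sum_{J=0}^{15}\binom{15}J(1-\alpha)^J\alpha^{15-J}(1+\Delta_J)^\rho. \tag{S11}$$

The quantity $\Delta_J$ increases with $\mu$ and $\mu'$, and it decreases with $J$ when $\mu\ge\mu'$. We may therefore replace $(\alpha,\mu,\mu')$ by upper bounds. In all cases below, we use $(0.53,\,0.6,\,0.03)$ for $\nu=1$ and $(0.47,\,0.31,\,0.0031)$ for $\nu=2$.

**Table S1.** The resulting upper bounds on $\Delta_J$.

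| $J$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | $\ge7$ |
|---|---|---|---|---|---|---|---|---|
| $\nu=1$ | $1.6\times10^5$ | 9500 | 610 | 43 | 4.1 | 0.61 | 0.14 | 0.03 |
| $\nu=2$ | $1.7\times10^9$ | $1.8\times10^7$ | $1.8\times10^5$ | 1900 | 20 | 0.38 | 0.04 | 0.04 |

### C. Later corrections

Choose $\rho\le\tau\le1$. By Eq. (S6), $b^{(\ell)}$ is at least the product of the $15^{\ell-1}$ independent level-1 values below it. Since $\rho-\tau\le0<\rho$,
$$\mathbb E^*(b^{(\ell)})^{-\tau}=\frac{\mathbb E(b^{(\ell)})^{\rho-\tau}}{\mathbb E(b^{(\ell)})^\rho}\le2^{15^{\ell-1}\gamma(\tau)} .$$
Jensen's inequality gives $\mathbb E^*(1+\Delta)^\rho\le(\mathbb E^*(1+\Delta)^\tau)^{\rho/\tau}$. Applying the power $\tau$ to each term of $1+\Delta$ yields
$$\delta_\ell\le\frac1\tau\log\Big(1+\sum_{r=1}^4n_r\,2^{\,w_r15^{\ell-1}\gamma(\tau)-\tau(w_r/2-r)N_\ell}\Big). \tag{S12}$$

### D. Parameter values

**Table S2.** Evaluation of Eqs. (S8)–(S12). Rows marked $\le$ are upper bounds, and rows marked $\approx$ are rounded intermediate values.

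| $(\nu,m)$ | $(1,2)$ | $(2,2)$ | $(1,4)$ | $(2,4)$ |
|---|---|---|---|---|
| $p$ | 0.085 | 0.160 | 0.104 | 0.183 |
| $\rho$ | 0.2 | 0.1 | 0.007 | 0.005 |
| $\rho N_m$ | 9.8 | 9.8 | 16.807 | 24.01 |
| $\tilde p\approx$ | 0.12129 | 0.19661 | 0.10540 | 0.18494 |
| $\alpha\approx$ | 0.458 | 0.424 | 0.521 | 0.457 |
| $\mu\approx$ | 0.547 | 0.287 | 0.597 | 0.303 |
| $\mu'\approx$ | 0.027 | 0.0027 | 0.0296 | 0.0030 |
| $a_1\le$ | −0.195 | −0.415 | −0.070 | −0.060 |
| $\delta_1\le$ | 0.65 | 0.45 | 0.50 | 0.35 |
| $\tau$ | | | 0.07 | 0.05 |
| $\gamma(\tau)\le$ | | | 0.021 | 0.023 |
| $\delta_2\le$ | | | 2.7 | 0.2 |
| $\delta_3\le$ | | | 0.1 | 0.1 |
| $\rho a_m\le$ | −0.45 | −0.57 | −0.58 | −0.60 |

The last row uses $a_2=15a_1+\delta_1$ and $a_4=3375a_1+225\delta_1+15\delta_2+\delta_3$. Every column satisfies the hypotheses of Lemma 3.

## S5. Threshold and Finite-Level Bounds

### A. Proof of Theorem 2

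For each column of Table S2, Lemma 3 gives $\bar P_L\to0$. Choose $\ell>m$ with $\bar P_\ell\le4^{-32}/2$. Some choice of frames inside an $\ell$-block then has optimal failure rate at most $4^{-32}$. Use it in every $\ell$-block and apply Theorem 1 with $[[n,k,d]]=[[15,7,3]]$.

For CSS frames, the matrices $(g^{-1})^{\mathsf T}$ are also independent and uniform, so the same average bound holds for phase flips. One choice of frames therefore makes the sum of the two failure rates at most $4^{-32}$. Under depolarizing noise, the $X$ and $Z$ components each consist of independent flips of rate $2p/3$. Decoding them separately and taking a union bound gives $\tfrac32\times8.5\%=12.75\%$ and $\tfrac32\times10.4\%=15.6\%$.

Finally, noise of rate $p_0$ is the sum of noise of rate $p\le p_0$ and independent noise of the same type. A decoder can sample the extra error, add its syndrome, decode, and subtract its label. The optimal failure rate is thus monotone in $p$. The same frames and cut level work for every $p\le p_0$. ∎

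### B. Three levels at $p=3.5\%$

Take $\nu=1$, $m=2$, $p=0.035$, and $\rho=1/2$. Write $M_\ell=\mathbb EF^{1/2}$ at level $\ell$. Equation (S9) gives $M_1=2^{(a_1+7/2)/2}<1.73$. By Eq. (S5),
$$M_2\le1+\frac{15M_1}{2^{7/2}}+\frac{35M_1^3}{2^7}+\frac{15M_1^7}{2^{21/2}}+\frac{M_1^{15}}{2^{14}}<5.5 .$$

At level 3, only dependent sets $T$ contribute to nonzero labels, and these span flats of rank at least two. Grouping them as in Lemma 1 and using Eq. (S1),
$$\bar P_3\le\frac{35M_2^3}{2^{49}}+\frac{15M_2^7}{2^{147/2}}+\frac{M_2^{15}}{2^{98}}<2\times10^{-11}.$$
Some fixed choice of CSS frames does at least as well as this average. ∎
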